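# Linked Fates up to a Constant Factor: The Collapse Threshold for Bounded-Ambiguity NP

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\mathrm{UP}_f$ be the class of languages accepted by NP machines with at most $f(n)$ accepting paths. Carleton et al. (2026) proved that $\mathrm P=\mathrm{UP}_f$ implies $\mathrm P=\mathrm{UP}_{f(n^c)+O(1)}$, and claimed that no relativizing proof can do better. We replace the additive constant by a multiplicative one for all constructible, regular bounds, a class containing all the usual growth rates. This disproves the optimality claim. We then prove that the multiplicative bound is exactly optimal among implications that hold relative to every oracle. For arbitrary constructible bounds we determine the threshold up to a factor $1+n^{-a}$, for every $a$. We also show that neither constructibility nor regularity can be dropped from the exact theorem.

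## 1. Introduction

A *bound* is a nondecreasing function $f:\mathbb N\to[1,\infty)$. The class $\mathrm{UP}^A_f$ consists of the languages accepted, with oracle $A$, by a nondeterministic polynomial-time machine with at most $f(|x|)$ accepting paths on every input $x$. Write $f\rightsquigarrow g$ if
$$\mathrm P^A=\mathrm{UP}_f^A\ \Longrightarrow\ \mathrm P^A=\mathrm{UP}^A_g\qquad\text{for every oracle }A.$$
This relation is transitive, and it includes the unrelativized implication. The constants $a,c,e$ below are positive integers.

### Previous results

Watanabe [6] proved $1\rightsquigarrow c$ for every constant $c$. The best previous positive result is due to Carleton, Chavrimootoo, Hemaspaandra, Narváez, Taliancich and Welsh [2, Theorem 3.8]:
$$f\rightsquigarrow f(n^c)+c\qquad\text{for every bound } f \text{ and every } c.$$

On the negative side, Rackoff [4] gave an oracle with $\mathrm P=\mathrm{UP}\ne\mathrm{NP}$. As reported in [2], a construction of Fortnow and Rogers [3] gives $\mathrm P=\mathrm{UP}\neq\mathrm{FewP}$.

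Theorem 3.10 of [2] claims a general converse: for bounds $f\le g$ with $g=2^{n^{O(1)}}$, the relation $f\rightsquigarrow g$ fails unless $g(n)\le f(n^c)+c$ for some $c$ and all large $n$. We show that this claim is false.

### New results

Call a bound $f$

* **constructible** if there are an integer $K$ and an integer-valued function $\tilde f$, computable from $1^n$ in polynomial time, with $1\le\tilde f\le f\le K\tilde f$;
* **regular** if there is an $e$ such that, for each large $n$, either $f(n)\le n^e$ or $f(n^e)\ge2f(n)$.

Every polynomially bounded $f$ is regular. So is every $f$ for which $f(n^2)/f(n)$ has a limit in $[1,\infty]$, because a finite limit forces $f$ to be at most polylogarithmic.

Put $g^*(n)=\min\{g(n),2^n\}$. This cap reflects the fact that ambiguity $2^n$ already captures NP up to padding.

**Theorem 1 (exact threshold).** *Let $f$ be a constructible, regular bound and let $g$ be any bound. Then $f\rightsquigarrow g$ if and only if there is a $c$ such that*
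$$g^*(n)\le c\cdot f(n^c)\quad\text{for all large }n.$$

The positive direction is strictly stronger than that of [2] whenever $f$ is unbounded and $f(n^2)/f(n)\to1$. For example:

| Ambiguity assumed to collapse to P | Collapse obtained in [2] | Collapse obtained here (optimal) |
|---|---|---|
| $\log^*n$ | $\log^*n+O(1)$ | $O(\log^*n)$ |
| $\log\log n$ | $\log\log n+O(1)$ | $O(\log\log n)$ |
| $(\log\log n)^2$ | $(\log\log n)^2+O(\log\log n)$ | $O((\log\log n)^2)$ |

Each row, with $g=2f$, contradicts [2, Theorem 3.10]. One invalid step in its proof occurs in the appendix of [2]. There a machine is made to obey its ambiguity bound under all oracles by having it behave as though its oracle were the constructed set $B$. A polynomial-time machine cannot in general do that.

The negative direction of Theorem 1 gives, for example, an oracle with $\mathrm P=\mathrm{UP}\ne\mathrm{UP}_g$ for every unbounded $g$. It gives one with $\mathrm P=\mathrm{FewP}\ne\mathrm{UP}_g$ for every $g$ that is not polynomially bounded. In [2] these separations rest on the false theorem.

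For general $f$, the relevant quantity is
$$f_c(n)=f(n^c)+c\cdot\min\{f(n^c),\,n^c\}.$$
Say that $g$ is **far** from $f$, with exponent $a$, if for every $c$ there are infinitely many $n$ with
$$g^*(n)>(1+n^{-a})f_c(n).$$

**Theorem 2 (general bounds).** *Let $f$ and $g$ be bounds.*

*(a) If $f$ is constructible and $g^*(n)\le f_c(n)$ for some $c$ and all large $n$, then $f\rightsquigarrow g$.*

*(b) If $g$ is far from $f$ with some exponent, there is an oracle $A$ with $\mathrm P^A=\mathrm{UP}^A_f$ and $\mathrm P^A\ne\mathrm{UP}^A_g$. It can be taken computable if $\lfloor f\rfloor$ and $\lfloor g\rfloor$ are computable. Moreover, a single oracle works for any countable family of bounds far from $f$.*

**Theorem 3 (both hypotheses of Theorem 1 are needed).**

*(a) Let $f$ be constructible, with $f(n)\le2^{n-1}$ for large $n$. Then $f\rightsquigarrow2f$ if and only if $f$ is regular. Irregular bounds of this kind exist.*

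*(b) For every computable, nondecreasing, unbounded $\psi:\mathbb N\to\mathbb N$, there is a computable bound $f\le\max\{1,\psi\}$ for which $f\rightsquigarrow f+\psi(f)$ fails.*

### Methods and credit

The positive result extends the path poisoning of [2] from one path to a block of paths, and uses the padding argument of [2].

The oracle construction combines self-encoding, as in Baker, Gill and Solovay [1], with the practice of discarding machines that can be made to break their promise, as in Rackoff [4]. It rests on two sensitivity bounds for circuits of bounded ambiguity. The first is in the spirit of the counting arguments of Spakowski and Tripathi [5] for stacks of unambiguous machines. The second uses a convexity argument related to the Margulis–Russo formula. All proofs are self-contained.

## 2. The collapse

**Lemma 4.** *Let $f$ be a bound. Let $h\le f$ be a positive, integer-valued, nondecreasing, polynomially bounded function, computable from $1^n$ in polynomial time. Then $f\rightsquigarrow f+ch$ for every $c$.*

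*Proof.* It suffices to treat $c=1$, since that case can then be applied to $f+h$, $f+2h$, and so on. Fix an oracle, omit it from the notation, and assume $\mathrm P=\mathrm{UP}_f$.

Let $N$ accept $L$ with at most $f(n)+h(n)$ accepting paths. Encode its paths on input $x$ uniquely by strings of a fixed polynomial length, ordered lexicographically. A *block* for $x$ is a list $y_1<\dots<y_h$ of $h=h(|x|)$ accepting paths. Blocks have polynomial length and can be recognized in polynomial time.

Let $S$ be the set of tuples $\langle x,y_1,\dots,y_h\rangle$ in which the $y_i$ form a block and some accepting path $y<y_h$ is missing from the block. A machine that checks the block and guesses $y$ has at most
$$\big(f(|x|)+h\big)-h=f(|x|)$$
accepting paths. Its input has length at least $|x|$, so $S\in\mathrm{UP}_f=\mathrm P$.

Let $R$ be the set of $x$ with at least $h(|x|)$ accepting paths. If $x\in R$, exactly one block gives a tuple outside $S$, namely the first $h$ accepting paths. If $x\notin R$, there is no block. Guessing a block and testing that its tuple lies outside $S$ therefore shows $R\in\mathrm{UP}_1\subseteq\mathrm P$.

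Finally, on input $x$, accept at once if $x\in R$, and otherwise run $N$. This machine accepts $L$ with at most $h(|x|)\le f(|x|)$ accepting paths. Hence $L\in\mathrm P$. ∎

*Proof of Theorem 2(a).* By taking running maxima, we may assume that $\tilde f$ is nondecreasing. Put $h(n)=\min\{\tilde f(n),n+1\}$ and $f'=f+cKh$. Then $f_c(n)\le f'(n^c)$, and Lemma 4 gives $f\rightsquigarrow f'$. It remains to show $f'\rightsquigarrow g$.

Let $L\in\mathrm{UP}^A_g$, by a machine that has at most $2^{n^e}$ paths for large $n$. For large $n$, its number of accepting paths is at most
$$\min\{g(n),2^{n^e}\}\le g^*(n^e)\le f_c(n^e)\le f'(n^{ec}).$$
Handling finitely many inputs by table, we get $\{x10^{|x|^{ec}}:x\in L\}\in\mathrm{UP}^A_{f'}$. If that class equals $\mathrm P^A$, then $L\in\mathrm P^A$. ∎

## 3. Circuits of bounded ambiguity

Let $U$ be a finite set. A *circuit of depth $d$ and width $t$* is a finite collection of Boolean functions of a set $X\subseteq U$. These functions are called *gates*, and each has a level in $\{0,\dots,d\}$.

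* A gate of level $0$ is a constant or a test "$u\in X$".
* A gate of level $j\ge1$ is the OR of a given list of at most $2^t$ *terms*. A term is an AND of at most $t$ literals, each of which is a gate of level less than $j$ or its negation. Different entries of the list count as different terms.

The circuit is **$(k,F)$-bounded** if, on every $X$ with $|X|\le k$, each gate has at most $F$ true terms.

Write $Y+u=Y\cup\{u\}$. An element $u$ is *sensitive* for a function $\Gamma$ at $Y$ if $\Gamma(Y+u)\ne\Gamma(Y)$. For nonempty $W\subseteq U$, put
$$\theta_W(\Gamma,Y)=\Pr_{u\in W}[\Gamma(Y+u)\ne\Gamma(Y)].$$
When $W$ is understood, $r_1,r_2,\dots$ are independent uniform samples from $W$, and $R_s=\{r_1,\dots,r_s\}$, with $R_0=\emptyset$.

**Lemma 5 (planting).** *Let $\Gamma$ be a gate, let $Y\subseteq U$, and let $W\subseteq U$ be nonempty. Suppose that for each $u\in W$ some term $T_u$ of $\Gamma$ is false at $Y$ and true at $Y+u$. Suppose also that*
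$$\mathbb E\,\theta_W(T,Z\cup R_s)\le p$$
*for every term $T$ of $\Gamma$, every $Z\in\{Y\}\cup\{Y+u:u\in W\}$, and every $0\le s<r$. If $2r^2p<1$, then some set of size at most $|Y|+r$ makes $r$ different terms of $\Gamma$ true.*

*Proof.* Sample $u_1,\dots,u_r$ independently and uniformly from $W$, and condition on one sample $u_i$.

For $l\neq i$, the event $T_{u_l}=T_{u_i}$ implies that $u_l$ is sensitive for $T_{u_i}$ at $Y$. So it has probability at most $p$.

Next, add the other $r-1$ samples to $Y+u_i$ one at a time. Each addition changes the value of $T_{u_i}$ with probability at most $p$.

Thus, except with probability at most $\binom r2p+r(r-1)p<1$, the terms $T_{u_i}$ are distinct and are all true at $Y\cup\{u_1,\dots,u_r\}$. ∎

**Lemma 6.** *Let $y_0>y_1>\dots>y_d=0$ be integers. Suppose that a circuit of depth $d$ and width $t$ is $(y_{j-1},\,y_{j-1}-y_j-1)$-bounded for each $1\le j\le d$. Then every gate has at most $(2ty_0^2)^d$ sensitive elements at $\emptyset$.*

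*In particular, if the circuit is $(k,F)$-bounded and $k\ge d(F+1)$, then every gate has at most $(2tk^2)^d$ sensitive elements at $\emptyset$.*

*Proof.* Put $\sigma_j=(2ty_0^2)^j$. We show by induction that a gate of level at most $j$ has at most $\sigma_j$ sensitive elements at each $Y$ with $|Y|\le y_j$. This is clear for $j=0$.

For the inductive step it suffices to consider a gate $\Gamma$ of level exactly $j$. Each of its terms has at most $t\sigma_{j-1}$ sensitive elements at each set of size at most $y_{j-1}$.

If $\Gamma(Y)=1$, fix a term true at $Y$. Every element sensitive for $\Gamma$ is sensitive for that term, so there are at most $t\sigma_{j-1}\le\sigma_j$ of them.

If $\Gamma(Y)=0$, let $W$ be the set of sensitive elements, and suppose $|W|>\sigma_j$. Lemma 5 applies with $r=y_{j-1}-y_j$ and $p=t\sigma_{j-1}/|W|$. It yields a set of size at most $y_{j-1}$ with $r$ true terms, a contradiction.

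For the last assertion take $y_j=(d-j)(F+1)$. ∎

## 4. A sensitivity bound when $k$ is close to $F$

Lemma 6 spends $F+1$ elements per level, which is enough for Theorem 1. Theorem 2 needs a bound that spends much less when $F$ is large.

**Lemma 7.** *Let $d,t,F,G,k$ be positive integers with $k\ge F+(d+1)G$. Put*
$$\kappa=\lceil\log_2k\rceil,\qquad m=(d+6)\,\kappa\,\lceil k/G\rceil,\qquad b=5(t+m\kappa).$$
*If $G>b^{d+1}$, then in every $(k,F)$-bounded circuit of depth $d$ and width $t$, every gate has fewer than $k^{3m(d+1)}$ sensitive elements at $\emptyset$.*

The proof follows a high moment of the number of newly satisfied terms as a random input grows. Planting makes this moment tiny on small inputs. The ambiguity bound limits it on large inputs. A convexity inequality then makes it small in between.

*Proof.* For $0\le j\le d$ define
$$q_j=b^{d+1-j},\qquad s_j=k-(j+1)G,\qquad \varepsilon_j=k^{j-d-4},\qquad w_j=k^{3m(j+1)}.$$
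Note that $t<q_j<G$, that $F\le s_j\le k-G$, and that $k>b\ge40$. We prove the following statement by induction on $j$.

> **(H$_j$)** If $\Gamma$ has level at most $j$, $|Z|\le q_j$, $|W|\ge w_j$ and $0\le s\le s_j$, then
> $$\Pr[\theta_W(\Gamma,Z\cup R_s)>\varepsilon_j]\le2^{-q_j}.$$

This implies the lemma. Indeed, if some gate had a set $W$ of $w_d$ sensitive elements at $\emptyset$, then (H$_d$) would fail for $Z=\emptyset$ and $s=0$.

Statement (H$_0$) holds because level-$0$ gates have $\theta_W\le1/w_0\le\varepsilon_0$.

Assume (H$_{j-1}$). It implies (H$_j$) for gates of level less than $j$, so let $\Gamma$ have level $j$. Write
$$q=q_j,\qquad Q=q_{j-1}=bq,\qquad\varepsilon=\varepsilon_{j-1}\le k^{-5},\qquad\beta=4^t2^{-Q}\le2^{-3tq}k^{-5mq}.$$
Given $W$, call a set $Y$ *calm* if $\theta_W(T,Y)\le t\varepsilon$ for every term $T$ of $\Gamma$. A union bound over the at most $t2^t\le 4^t$ literals gives
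$$\Pr[Z\cup R_s\text{ is not calm}]\le\beta\qquad\text{whenever } |Z|\le Q,\ |W|\ge w_{j-1},\ s\le s_{j-1}.\tag{1}$$

**Step 1: small sets.** Let $\nu(Y,u)$ be the number of terms of $\Gamma$ that are false at $Y$ and true at $Y+u$. We claim that
$$|\{u\in U:\nu(Y,u)>0\}|<w_{j-1}\qquad\text{whenever }|Y|<Q.\tag{2}$$
Otherwise, take this set as $W$. By (1), Lemma 5 applies with $r=F+1\le k$ and $p=t\varepsilon+\beta\le2k^{-4}$. It gives $F+1$ true terms on a set of size at most $Q+F\le k$, a contradiction.

**Step 2: a moment.** From now on, fix $Z$ and $W$ with $|Z|\le q$ and $|W|\ge w_j$. Define
$$\phi(Y)=\mathbb E_{u\in W}\,\nu(Y,u),\qquad\gamma=k^{(1-3m)q},\qquad\mu(s)=\gamma+\mathbb E\big[\phi(Z\cup R_s)^q\big].$$
If $|Y|<k$, then $\nu(Y,u)\le F<k$. If $|Y|<Q$, then (2) gives $\phi(Y)\le Fw_{j-1}/w_j\le k^{1-3m}$. Since $q+s_{j-1}<k$ and $q+mq+2<Q$, we obtain
$$\mu(s)\le k^q\ \text{ for } s\le s_{j-1},\qquad\qquad \mu(s)\le2\gamma\ \text{ for } s\le mq+2.\tag{3}$$

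Expanding the power writes $\gamma+\phi^q$ as a weighted sum of Boolean functions, which we call *tests*. One test is the constant $1$, with weight $\gamma$. In addition, for all $u_1,\dots,u_q\in W$ and all terms $T_1,\dots,T_q$ of $\Gamma$, there is a test
$$C(Y)=\prod_{l=1}^q\big(1-T_l(Y)\big)\,T_l(Y+u_l)$$
with weight $|W|^{-q}$. The total weight is at most $2^{tq+1}$.

Let $\langle\cdot\rangle$ denote the weighted sum, over all tests, of the expectation over the samples $r_i$. Put $C_s=C(Z\cup R_s)$, so that $\mu(s)=\langle C_s\rangle$.

Put $\delta=k^{-4}$. If $Y,Y+u_1,\dots,Y+u_q$ are all calm, then $\theta_W(C,Y)\le2qt\varepsilon\le\delta$, because $2qt\le Q<k$. Let $E_s$ be the indicator of the event $\theta_W(C,Z\cup R_s)>\delta$. Applying (1) to $Z$ and to each $Z+u_l$ gives
$$\langle E_s\rangle\le2^{tq+1}(q+1)\beta\le k^{-5mq}\le\delta\gamma\qquad(s\le s_{j-1}).\tag{4}$$

**Step 3: convexity.** For $s\ge1$ define
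$$\rho(s)=\frac{\mu(s-1)}{\mu(s)},\qquad\lambda(s)=s\,(1-\rho(s)).$$
The quantity $\lambda$ is a discrete version of $d\log\mu/d\log s$. We show that it is almost nondecreasing:
$$\lambda(s')\ge\lambda(s)-1\qquad(1\le s\le s'\le s_{j-1}).\tag{5}$$

Fix $1\le s<s_{j-1}$. Let $C^{(i)}$ be the value of $C$ on $Z\cup\{r_l:l\le s+1,\ l\ne i\}$, and put
$$D=C_{s+1}\sum_{i=1}^{s+1}C^{(i)},\qquad B=\langle C_sC_{s+1}\rangle.$$
By symmetry, $\langle D\rangle=(s+1)B$. By (4) and $\gamma\le\mu(s)$,
$$\mu(s)-B=\langle C_s(1-C_{s+1})\rangle\le\delta\mu(s)+\langle E_s\rangle\le2\delta\mu(s).$$
Therefore
$$(1-2\delta)\mu(s)\le B\le\min\{\mu(s),\mu(s+1)\}.\tag{6}$$
In particular, $\rho(s+1)\le2$.

Given $C$ and $r_1,\dots,r_{s-1}$, the bits $C^{(s)}$ and $C^{(s+1)}$ are independent and have a common mean $\pi$, with $\langle\pi\rangle=\mu(s)$. If $C_{s-1}=E_{s-1}=0$, then $\pi\le\delta$. So in all cases $\pi^2\le C_{s-1}+E_{s-1}+\delta\pi$. By symmetry and (4),
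$$\langle D(D-1)\rangle\le s(s+1)\langle\pi^2\rangle\le s(s+1)\big(\mu(s-1)+2\delta\mu(s)\big).\tag{7}$$

Since $D=C_{s+1}D$, the Cauchy–Schwarz inequality gives $\langle D\rangle^2\le\mu(s+1)\langle D^2\rangle$. Write $D^2=D+D(D-1)$, substitute (6) and (7), and divide by $(s+1)\mu(s)\mu(s+1)$. The result is
$$(1-2\delta)^2(s+1)\rho(s+1)\le1+s\rho(s)+2\delta s.$$
Using $\rho(s+1)\le2$ and $s+1\le k$, we get
$$(s+1)\rho(s+1)\le1+s\rho(s)+10\delta k.$$
Equivalently, $\lambda(s+1)\ge\lambda(s)-10k^{-3}$. Summing at most $k$ of these inequalities proves (5).

**Step 4: the moment is small.** We claim that
$$\mu(s)\le k^{-(d+5)q}\qquad(s\le s_j).\tag{8}$$
Put $v=mq+2$, and recall that $m\ge d+6$. There are three cases.

* *Suppose $s\le v$.* Then (3) gives $\mu(s)\le2\gamma\le k^{(2-3m)q}$, which suffices.

* *Suppose $s>v$ and $\lambda(s)\ge mq+1$.* We have $s+G\le s_{j-1}$. For $s<i\le s+G$, inequality (5) gives $\lambda(i)\ge mq$, and hence $\rho(i)\le\exp(-mq/k)$. By (3) and the choice of $m$,
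$$\mu(s)\le\mu(s+G)\exp(-mqG/k)\le k^q\,k^{-(d+6)q}.$$

* *Suppose $s>v$ and $\lambda(s)<mq+1$.* For $v<i\le s$, inequality (5) gives $\lambda(i)\le v$, and hence $\rho(i)\ge(i-v)/i$. By (3),
$$\mu(s)\le\mu(v)\prod_{i=v+1}^s\frac{i}{i-v}=\mu(v)\binom sv\le2\gamma k^v\le k^{(4-2m)q}\le k^{-(d+5)q}.$$

**Step 5: conclusion.** Let $s\le s_j$ and $Y=Z\cup R_s$. Since $\varepsilon_j\ge k^{-d-4}$, Markov's inequality and (8) give $\Pr[\phi(Y)>\varepsilon_j]\le k^{-q}$.

Suppose that $Y$ is calm and $\phi(Y)\le\varepsilon_j$. If $\Gamma(Y)=0$, then $\theta_W(\Gamma,Y)\le\phi(Y)\le\varepsilon_j$. If $\Gamma(Y)=1$, then fixing a true term gives $\theta_W(\Gamma,Y)\le t\varepsilon\le\varepsilon_j$.

So the probability in (H$_j$) is at most $k^{-q}+\beta\le2^{-q}$. ∎

## 5. The oracle

**Lemma 8.** *Let $g$ be far from $f$ with exponent $a$, and let $d\ge1$. For infinitely many $n$ the following holds, with*
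$$t=n^{2^d},\qquad F=\lfloor f(t)\rfloor,\qquad k=\lfloor g^*(n)\rfloor.$$
*In every $(k,F)$-bounded circuit of depth $d$ and width $t$, each gate has fewer than $2^{n^{a+3}}/t$ sensitive elements at $\emptyset$. If $\lfloor f\rfloor$ and $\lfloor g\rfloor$ are computable, arbitrarily large such $n$ can be found effectively from $d$.*

*Proof.* Put $c=(d+1)(2^d+a+2)+1$. Since $f(n^c)\ge F$, there are infinitely many $n$ with
$$g^*(n)>(1+n^{-a})F+c\min\{F,n^c\}.$$
Take a large such $n$. Implied constants below depend only on $a$ and $d$. Recall that $k\le2^n$.

If $F\le n^c$, then $k\ge(c+1)F\ge d(F+1)$. Lemma 6 bounds the number of sensitive elements by $(2tk^2)^d=2^{O(n)}$.

If $F>n^c$, then $\Delta=k-F$ satisfies $\Delta>n^{-a}F+(d+1)n^c$. Put $G=\lfloor\Delta/(d+1)\rfloor\ge n^c$. Since $k\le(n^a+1)\Delta$, we have $k/G=O(n^a)$. In the notation of Lemma 7,
$$m=O(n^{a+1}),\qquad b=O(n^{2^d+a+2}),\qquad b^{d+1}=O(n^{c-1}).$$
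Thus $G>b^{d+1}$ for large $n$, and Lemma 7 gives the bound $k^{3m(d+1)}=2^{O(n^{a+2})}$.

Both bounds are less than $2^{n^{a+3}}/t$ for large $n$. For the effective statement, search for an $n$ at which the numerical hypotheses of Lemma 6 or Lemma 7 hold and the resulting bound is small enough. ∎

*Proof of Theorem 2(b).* Let $g_1,g_2,\dots$ be far from $f$, with exponents $a_1,a_2,\dots$. Repetitions are allowed, so this includes the case of a single $g$.

Let $N_1,N_2,\dots$ be a standard enumeration of clocked nondeterministic polynomial-time oracle machines. Machine $N_i$ makes at most $p_i(n)=n^i+i$ steps, whatever the oracle answers. Each step has at most two outcomes, given by a binary guess or by an oracle answer.

We use two disjoint kinds of strings. The *code strings* are
$$\mathrm{code}(i,x)=1^i\,0\,x\,1\,0^{p_i(|x|)^2}.$$
This map is injective. All queries of $N_i$ on $x$ are shorter than $|\mathrm{code}(i,x)|^{1/2}$.

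The strings beginning with $0$ define the languages
$$L_e=\{1^n:\ 0^e1y\in A\text{ for some }y\text{ of length }n^{a_e+3}\}.$$

At every point of the construction, $A$ has been fixed on all strings up to some length $\ell$, and there is a finite set $I$ of *active* indices. Initially $\ell=0$, and $A$ and $I$ are empty. Enumerate all pairs $(e,M)$, where $M$ is a clocked deterministic polynomial-time oracle machine.

**Stage $s$.** Add $s$ to $I$. Let $(e,M)$ be the $s$-th pair. Choose $d\ge1$ so that, for all $n\ge2$, both the running time of $M$ and $e+1+n^{a_e+3}$ are at most $n^{2^d}$. Repeat the following round until the stage ends.

**A round.** Choose $n>\max\{\ell,1\}$ by Lemma 8, applied to $g_e$ and $d$. Let $t,F,k$ be as in that lemma, and put
$$U=\{0^e1y:|y|=n^{a_e+3}\}.$$
For $X\subseteq U$, define a set $A_X$ of strings of length at most $t$ as follows. It agrees with $A$ up to length $\ell$. A string $z$ with $\ell<|z|\le t$ belongs to $A_X$ exactly when

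* $z\in X$, or
* $z=\mathrm{code}(i,x)$ with $i\in I$, and $N_i^{A_X}$ accepts $x$.

This is well defined by induction on $|z|$.

The functions $\Gamma_z(X)=[z\in A_X]$, for $|z|\le t$, form a circuit of depth $d$ and width $t$. To see this, note first that all strings in $U$ are longer than $n$, so $\Gamma_z$ is constant when $|z|\le n$. Thus $\Gamma_z$ is a gate of level $0$ unless $z=\mathrm{code}(i,x)$ with $i\in I$ and $|z|>n$. In that case give it the level $j$ for which
$$n^{2^{j-1}}<|z|\le n^{2^j}.$$
It has one term for each possible accepting computation of $N_i$ on $x$, asserting that the oracle answers along that computation are correct. There are at most $2^t$ such terms. Each has at most $t$ literals, and these concern strings shorter than $n^{2^{j-1}}$, which have lower level. The terms true at $X$ correspond exactly to the accepting paths of $N_i^{A_X}$ on $x$.

To *commit* to $X$ means to let $A$ agree with $A_X$ up to length $t$ and to set $\ell=t$.

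*Case 1: the circuit is not $(k,F)$-bounded.* Then there are $X$ with $|X|\le k$, an index $i\in I$, and an $x$ with $|\mathrm{code}(i,x)|\le t$, such that $N_i^{A_X}$ has at least $F+1>f(|x|)$ accepting paths on $x$. Commit to $X$, which makes this violation permanent. Remove $i$ from $I$ and start another round.

*Case 2: the circuit is $(k,F)$-bounded.* The computation of $M^{A_\emptyset}$ on $1^n$ makes at most $t$ queries, each of length at most $t$. By Lemma 8, each queried gate has fewer than $|U|/t$ sensitive elements at $\emptyset$. So some $u\in U$ is sensitive for none of them, and $M$ behaves identically with oracles $A_\emptyset$ and $A_{\{u\}}$. Commit to $\emptyset$ if $M$ accepts, and to $\{u\}$ if it rejects. End the stage.

**Verification.** Every stage ends, because Case 1 shrinks the finite set $I$. Also $\ell\to\infty$, so $A$ is fully defined.

Different rounds use different values of $n$, and each committed set has size at most $g_e(n)$. Guessing $y$ therefore shows $L_e\in\mathrm{UP}^A_{g_e}$. Case 2 of the stage for $(e,M)$ makes $M^A$ disagree with $L_e$ on $1^n$. Hence $L_e\notin\mathrm P^A$.

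Suppose that $N_i^A$ has at most $f(|x|)$ accepting paths on every $x$. Then $i$ is never removed from $I$. So, for all but finitely many $x$, the machine $N_i^A$ accepts $x$ if and only if $\mathrm{code}(i,x)\in A$. Its language is therefore in $\mathrm P^A$, and $\mathrm P^A=\mathrm{UP}_f^A$.

Apart from the choice of $n$, each round is a finite search. Together with Lemma 8, this proves the computability statement. ∎

## 6. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Let $f$ be constructible, and regular with exponent $e$. Either alternative in the definition of regularity gives $2f(n)\le f_e(n)$. So $f\rightsquigarrow2f$ by Theorem 2(a). The bound $2f$ is again constructible and regular, so iterating gives $f\rightsquigarrow2^cf$ for every $c$.

If $g^*(n)\le cf(n^c)$ for large $n$, then Theorem 2(a) gives $2^cf\rightsquigarrow g$. Hence $f\rightsquigarrow g$.

Conversely, suppose that no such constant exists. Given $c$, put $c'=2(c+1)$. For infinitely many $n$,
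$$g^*(n)>c'f(n^{c'})\ge(1+1/n)f_c(n).$$
Thus $g$ is far from $f$, and Theorem 2(b) shows that $f\rightsquigarrow g$ fails. ∎

*Proof of Theorem 3(a).* We have just shown that regularity is sufficient. Suppose that $f\rightsquigarrow2f$. By Theorem 2(b), the bound $2f$ is not far from $f$ with exponent $1$. So for some $c$ and all large $n$,
$$2f(n)\le(1+1/n)\big(f(n^c)+cn^c\big).$$
For large $n$, therefore, $f(n)>n^{c+1}$ implies $f(n^c)\ge\frac32f(n)$. If $f(n)>n^{c(c+1)}$, this applies both at $n$ and at $n^c$, and gives $f(n^{c^2})\ge\frac94f(n)$. Thus $f$ is regular with $e=c(c+1)$.

For an irregular constructible example, let $n_0=1$ and $n_{j+1}=2^{n_j}$. Put $f(0)=1$, and $f(n)=2^{n_j-1}$ for $n_j\le n<n_{j+1}$. For every $e$, both alternatives fail at $n=n_j$ once $j$ is large. ∎

*Proof of Theorem 3(b).* Run the construction of Section 5 with the single language $L_1$ and $a_1=1$. This time we define $f$ together with $A$, up to the current length $\ell$, starting from $f(0)=1$. We modify each round as follows.

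Put $F_*=f(\ell)$ and $y_d=0$. For $j=d,\dots,1$, choose an integer $F_j\ge F_*$ with $\psi(F_j)\ge y_j+1$, and put
$$y_{j-1}=y_j+F_j+1\le F_j+\psi(F_j).$$
Choose $n>\max\{\ell,1\}$ so large that $\psi(n)\ge y_0$ and $(2ty_0^2)^d<2^{n^4}/t$, where $t=n^{2^d}$. Form the circuit as before.

Suppose that the circuit fails to be $(y_{j-1},F_j)$-bounded for some $j$. Commit to a violating set $X$ and remove the offending machine from $I$. Set $f=F_*$ on $(\ell,n)$ and $f=F_j$ on $[n,t]$, where $\ell$ is the length fixed before this round. The removed machine permanently violates the bound $f$, and $|X|\le f(n)+\psi(f(n))$.

Otherwise Lemma 6 applies. Set $f=F_*$ on $(\ell,t]$, and diagonalize as in Case 2.

The resulting $f$ is computable, nondecreasing and at most $\max\{1,\psi\}$. The verification in Section 5 applies unchanged and gives $\mathrm P^A=\mathrm{UP}_f^A\ne\mathrm{UP}^A_{f+\psi(f)}$. ∎

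## 7. The remaining case

Theorem 1 decides $f\rightsquigarrow g$ for every $g$ when $f$ is constructible and regular. If $f$ is constructible but irregular, it has superpolynomial values at which it stays nearly constant over superpolynomially long intervals. For such $f$, Theorem 2 leaves a gap of a factor smaller than $1+n^{-a}$ for every $a$. We do not know whether the sufficient condition in Theorem 2(a) is also necessary in that case.
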